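\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\gain}{gain}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}

\title{Streaming Geometric Steiner Forest:\\ An Approximation Scheme and a Nearly Matching Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the geometric Steiner forest problem, points of the grid $\{1,\dots,\Delta\}^2$ carry one of $k$ colors, and one seeks the shortest network in which every color class is connected. We consider estimating its length from a stream of insertions and deletions. Czumaj, Jiang, Krauthgamer and Vesel\'y obtained ratio $\alpha_2+\eps$, where $\alpha_2\ge 2/\sqrt3$ is the Steiner ratio, with space and time cubic in $k$. They asked whether ratio $1+\eps$ is possible in space $\poly(\eps^{-1}\log\Delta)$ for the Steiner tree problem, the case $k=1$.

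We give a one-pass $(1+\eps)$-approximation for every $k$, using space $k\cdot 2^{O(1/\eps)}\polylog(k\Delta)$. The update time is polylogarithmic, and for fixed $\eps$ the query time is near-linear in $k$. The space is optimal in $k$ up to logarithmic factors.

We also prove that the exponential dependence on $1/\eps$ is necessary. Already for $k=1$, without deletions and with any constant number of passes, ratio $1+\eps$ requires $2^{\widetilde\Omega(1/\eps)}$ bits when $\Delta\ge 2^{1/\eps}$. Thus the question above has a negative answer, although polylogarithmic space suffices for every fixed $\eps$.
\end{abstract}

\section{Introduction}

In the dynamic geometric streaming model of Indyk~\cite{Indyk04}, an algorithm sees a sequence of insertions and deletions of points in $[\Delta]^2=\{1,\dots,\Delta\}^2$. It must estimate a function of the final point set using far less memory than the set occupies. A basic result in this model, due to Frahling, Indyk and Sohler~\cite{FIS08}, is that the cost of the minimum spanning tree (MST) can be $(1+\eps)$-approximated in space $\poly(\eps^{-1}\log\Delta)$. No such approximation has been known for network design problems that allow additional branching points.

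We study the \textbf{Steiner Forest Problem (SFP)}. Its input is a multiset $X\subseteq[\Delta]^2$ of \emph{terminals}, and each terminal appears in the stream together with a color from $[k]$. A solution is a network of line segments in which terminals of equal color are connected. The network may branch at arbitrary points of the plane. We write $\OPT$ for the least length of a solution. The case $k=1$ is the Euclidean Steiner tree problem.

\paragraph{Background.}
The Steiner ratio $\alpha_2$ is the worst-case ratio between the MST and the optimal Steiner tree of a planar point set. It is at least $2/\sqrt3\approx1.1547$, and equality was conjectured by Gilbert and Pollak~\cite{GP68}; see~\cite{Ke26} for recent work on upper bounds. The MST sketch therefore gives ratio $\alpha_2+\eps$ for Steiner tree.

Czumaj, Jiang, Krauthgamer and Vesel\'y~\cite{CJKV} reached the same ratio for SFP. Their algorithm has space and update time $k^3\poly(\eps^{-1}\log k\log\Delta)$, and query time $k^3\poly(\log k)(\eps^{-1}\log\Delta)^{O(\eps^{-2})}$. They also gave an algorithm with space $k^2\poly(\eps^{-1}\log\Delta)$ and query time exponential in $k$, and proved that $\Omega(k)$ bits are needed for any finite ratio. To our knowledge these are still the best bounds. Their main open problem asks for a $(1+\eps)$-approximation of Steiner tree in space $\poly(\eps^{-1}\log\Delta)$. They also ask about the gap between $k$ and $k^2$.

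\subsection{Our Results}

Our first result removes the Steiner ratio from the guarantee and closes the gap in $k$. \emph{Update time} refers to one insertion or deletion, and \emph{query time} to producing the estimate.

\begin{theorem}\label{thm:upper}
For all integers $k\ge1$, $\Delta\ge2$ and every $0<\eps<1/2$, there is a one-pass algorithm that, with high probability, $(1+\eps)$-approximates the SFP cost of a dynamic stream of points in $[\Delta]^2$. It uses space $k\cdot2^{O(1/\eps)}\polylog(k\Delta)$, update time $\polylog(k\Delta)$, and query time $f(\eps)\cdot k\polylog(k\Delta)$, where $f$ depends only on $\eps$.
\end{theorem}

The exponents in $\polylog$ are absolute constants. Taking $\eps=1/10$ already gives a ratio below $\alpha_2$ in space $k\polylog(k\Delta)$. Up to logarithmic factors, this improves on~\cite{CJKV} in ratio, space, update time and query time simultaneously.

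It is natural to want $\poly(1/\eps)$ in place of $2^{O(1/\eps)}$, as for MST. Our second result shows that this is impossible, and that the exponent $1/\eps$ is correct up to logarithmic factors.

\begin{theorem}\label{thm:lower}
There is a constant $c$ such that the following holds for all sufficiently small $\eps>0$ and all $\Delta\ge2^{1/\eps}$. Every $p$-pass streaming algorithm that $(1+\eps)$-approximates the Steiner tree cost of a point set in $[\Delta]^2$ with probability at least $2/3$ uses
\[
\Omega\Bigl(\tfrac1p\cdot 2^{1/(\eps\log^c(1/\eps))}\Bigr)
\]
bits of space. This holds even for insertion-only streams.
\end{theorem}

For $\Delta=\lceil2^{1/\eps}\rceil$ we have $\poly(\eps^{-1}\log\Delta)=\poly(1/\eps)$, so Theorem~\ref{thm:lower} answers the main open problem of~\cite{CJKV} in the negative. The theorem is unconditional and places no limit on running time.

\begin{remark*}
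The space in Theorem~\ref{thm:upper} is the memory maintained while reading the stream. The fast query procedure calls an offline approximation scheme, whose scratch space we bound only by the query time. Exhaustive search in its place keeps the scratch space within the stated space bound as well.
\end{remark*}

\subsection{Related Work}

Offline approximation schemes are known for Euclidean Steiner tree~\cite{Arora98,Mitchell99,RS98} and for SFP~\cite{BKM15,BH12,BG21}. They store the input, as does the dynamic data structure of~\cite{CGJWX}. The algorithm of~\cite{CJKV} runs the dynamic program of~\cite{BKM15,BH12} on the top of a quadtree and uses MST estimates at its leaves, which is where $\alpha_2$ is lost. Our algorithm does not use that dynamic program. It is closer to the MST estimators of~\cite{CRT05,FIS08}, which write the cost as a sum over scales and estimate each term by sampling. We combine this idea with shifting~\cite{Baker94,HM85} and with the connectivity sketch of Ahn, Guha and McGregor~\cite{AGM12}.

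Strong space lower bounds in geometric streaming are known in high dimension, for instance for MST~\cite{CCJLW23} and diameter~\cite{PSW26}. Theorem~\ref{thm:lower} holds in the plane. Its proof uses Shamir's secret sharing~\cite{Shamir79}, Sherstov's pattern matrix method~\cite{Sherstov11}, and standard planar reductions~\cite{Lichtenstein82,GJS76}. Encoding constraints in Euclidean Steiner trees goes back to Garey, Graham and Johnson~\cite{GGJ77}. We use a different gadget, because ours has to work across many scales at once.

\section{Technical Overview: Separating the Scales}

\paragraph{Bands of scales.}
Classify the points of an optimal forest by their distance to the nearest terminal. Cut this range of distances at scales $a_0<a_1<\cdots$, with ratio about $2^{1/\eps}$ between consecutive cuts and a random offset. In expectation, only an $\eps$ fraction of the forest lies within a factor $2$ below a cut. This small part pays for making the \emph{bands} between cuts independent. The task in the band from $a$ to $b$ is to connect whatever the $b$-neighborhood of $X$ connects, given the $a$-neighborhood for free. That task depends only on $X$ rounded to resolution $a$. It also splits into boxes of side $2^{O(1/\eps)}a\log(k\Delta)$, so its cost can be estimated by sampling boxes.

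\paragraph{Colors matter only at the top.}
An optimal forest has at most $k$ components, so joining those within distance $O(\eps\OPT/k)$ of each other is affordable. Below this scale we can ignore colors. Near this scale, $X$ occupies only $k\cdot2^{O(1/\eps)}$ grid cells, and we recover all of them. We cannot recover the colors present in each cell. However, we need only the connected components of the bipartite graph between cells and colors, and a graph sketch provides these.

\paragraph{Why wide bands are necessary.}
Consider a self-similar instance with $4^\ell$ parts of size $4^{-\ell}$ at depth $\ell$. All depths contribute equally to the cost, so the deepest parts can together outweigh a decision made at the top. We make the parts verify a recursive secret sharing with $q$ rounds. Each round doubles the number of leaves needed to learn anything about the secret, but loses only a $1/q$ fraction of the secret's influence on the cost. After $q$ rounds the secret still changes the cost by a $1/(q\polylog q)$ fraction, while learning it takes $\Omega(2^q)$ bits of communication.

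\section{Preliminaries}

A \emph{network} is a finite union of closed segments, possibly degenerate, and $|F|$ denotes its length. Distances are Euclidean unless stated otherwise. Let $L=\log_2(k\Delta)$. We assume that the stream is fixed in advance and that multiplicities are nonnegative and at most $\poly(k\Delta)$. ``With high probability'' means with probability $1-1/\poly(k\Delta)$.

The following lemma, proved in Appendix~\ref{app}, limits how often a network needs to touch a set that is available for free. By compactness, it also shows that the minima defined below are attained.

\begin{lemma}[Pruning]\label{lem:prune}
Let $Z$ be a finite union of compact convex sets, with $c$ components, and let $F$ be a network. There are connected networks $C_i$, called \emph{pieces}, each with at least two \emph{marked points} lying in distinct components of $Z$, such that:
\begin{enumerate}[nosep,label=(\roman*)]
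\item $\sum_i|C_i|\le|F\setminus Z|$, and there are at most $2c$ marked points in total;
\item two components of $Z$ are connected in $F\cup Z$ if and only if they are connected in the hypergraph whose $i$-th edge consists of the components marked by $C_i$.
\end{enumerate}
\end{lemma}

\paragraph{Cells and blocks.}
Let $a$ be a power of two, possibly less than $1$. An \emph{$a$-cell} is a half-open square of the grid $a\mathbb Z^2$. Its \emph{block} is the concentric closed square of side $3a$. For $Y\subseteq X$, let $n_a(Y)$ be the number of $a$-cells meeting $Y$, and let $Z_a(Y)$ be the union of their blocks. We use three immediate properties.
\begin{itemize}[nosep]
\item $Z_a(Y)$ contains all points at $\ell_\infty$-distance at most $a$ from $Y$.
\item Every point of $Z_a(Y)$ is within distance $3a$ of a point of $Y$ in the same component.
\item If the blocks of two terminals meet, their $\ell_\infty$-distance is at most $4a$, so their distance is at most $6a$.
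\end{itemize}

\paragraph{Sketches.}
The next lemma is standard sparse recovery with data attached to the keys. We include a proof in Appendix~\ref{app}.

\begin{lemma}\label{lem:recover}
Suppose each stream item has a key from a universe of size $\poly(k\Delta)$ and a payload vector of $\poly(L)$ integers with $\poly(L)$ bits each. For any \emph{capacity} $K\le\poly(k\Delta)$, there is a sketch with space and query time $K\poly(L)$ and update time $\poly(L)$ that either fails or correctly lists all keys present, with the total payload of each. If at most $K$ keys are present, it succeeds with high probability.
\end{lemma}

\begin{fact}[\cite{KNW10}]\label{fact:l0}
The number of keys present can be estimated within a factor $2$, with high probability, using space, update time and query time $\poly(L)$.
\end{fact}

\begin{fact}[\cite{AGM12}]\label{fact:agm}
Consider a multigraph whose vertices come from a universe of size $\poly(k\Delta)$, and let $\mathbf b_v$ be the signed edge-incidence vector of vertex $v$. There is a random linear map $\Pi$ with $\poly(L)$ rows, whose columns can be computed in time $\poly(L)$, with the following property. Given $\Pi\mathbf b_v$ for the $n$ non-isolated vertices, one can find the connected components in time $n\poly(L)$ with high probability.
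\end{fact}

We also use the following offline result.

\begin{fact}[{\cite[Theorem 1.1]{EKM12}}]\label{fact:ekm}
For every fixed $\eps>0$, Steiner forest in an $n$-vertex planar graph with nonnegative edge lengths can be $(1+\eps)$-approximated in time $O(n\log^3n)$.
\end{fact}

\section{Streaming Approximation Scheme: Space and Time Near-Linear in $k$}

This section proves Theorem~\ref{thm:upper}. Put $w=\lceil1/\eps\rceil$. If $2^w>k\Delta$, we can store all multiplicities and solve the instance offline, so assume $2^w\le k\Delta$. It suffices to achieve error $O(\eps)\OPT$ with probability $2/3$. Rescaling $\eps$ and the output, and taking the median of $O(L)$ runs, then gives the theorem.

\subsection{Offline Decomposition}

\begin{definition}[Band cost and top cost]
For powers of two $a<b$ and $Y\subseteq X$, let $\phi_{a,b}(Y)$ be the least length of a network $F$ such that any two points of $Y$ that are connected in $Z_b(Y)$ are connected in $F\cup Z_a(Y)$. Let $\psi_a$ be the least length of a network $F$ such that every color class is connected in $F\cup Z_a(X)$.
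\end{definition}

The value $\phi_{a,b}(Y)$ depends only on which $a$-cells meet $Y$. Suppose that $F$ is any network and that $Y$ meets $c$ components of $F\cup Z_a(Y)$. As long as two points of $Y$ with intersecting $b$-blocks are disconnected, join them by a segment. This happens at most $c$ times, so
\begin{equation}\label{eq:greedy}
\phi_{a,b}(Y)\le|F|+6bc,\qquad\text{and in particular}\qquad\phi_{a,b}(Y)\le6b\,n_a(Y).
\end{equation}

\paragraph{Scales.}
Choose $i_0$ uniformly among the $w$ largest integers $i$ with $2^i\le\eps/(8k)$. Let $a_j=2^{i_0+jw}$ for $0\le j\le m$, where $m=O(L)$ is a fixed power of two large enough that always $a_m>\Delta$. Put
\[
K=4k+\lceil8\cdot2^wk/\eps\rceil,\qquad J=\min\{j: n_{a_j}(X)\le K\}.
\]
The index $J$ exists because $n_{a_m}(X)\le1$.

\paragraph{Boxes.}
For each $j<m$, partition the plane into half-open square \emph{boxes} of side $M_j=2^{2w}m\,a_{j+1}$, shifted by a uniformly random vector whose coordinates are multiples of $a_{j+1}$. Let $\mathcal Q_j$ be the set of boxes. Our algorithm estimates
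\begin{equation}\label{eq:sigma}
\Sigma=\psi_{a_J}+\sum_{j<J}\ \sum_{Q\in\mathcal Q_j}\phi_{a_j,a_{j+1}}(X\cap Q).
\end{equation}
If $\OPT=0$, then $J=0$ and $\Sigma=0$, and the algorithm will return $0$. From now on assume $\OPT>0$, and hence $\OPT\ge1$.

Fix an optimal solution $T$ containing all terminals. It has at most $k$ components. Let $\rho(z)$ be the $\ell_\infty$-distance from $z$ to $X$, which is a $1$-Lipschitz function, and define
\[
e(a)=ka+\bigl|T\cap\{a/2<\rho\le a\}\bigr|.
\]

\begin{lemma}\label{lem:count}
\begin{enumerate}[nosep,label=(\roman*)]
\item For every power of two $a$, the set $Z_a(X)$ has at most $2e(a)/a$ components.
\item We have $ka_J\le\eps\OPT$, and $a_j\,n_{a_j}(X)\le10\OPT$ for all $j\le J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every component of $Z_a(X)$ contains a terminal, and thus contains the component of $T\cap\{\rho\le a\}$ through that terminal. The latter is either a whole component of $T$, or it contains a path from $\rho=0$ to $\rho=a$. The first case occurs at most $k$ times. In the second case the path has length at least $a/2$ inside $\{a/2<\rho\le a\}$.

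(ii) Split the nonempty $a$-cells into four classes by the parities of their indices, and pick one terminal in each cell of the largest class. The open disks of radius $a/2$ around these terminals are disjoint. Each contains a whole component of $T$ or length at least $a/2$ of $T$. Hence
\begin{equation}\label{eq:pack}
n_a(X)\le4k+8\OPT/a.
\end{equation}
If $J=0$, then $ka_J\le\eps\le\eps\OPT$. Otherwise $n_{a_{J-1}}(X)>K$, and \eqref{eq:pack} gives $ka_J=k2^wa_{J-1}\le\eps\OPT$. The last claim follows from this and \eqref{eq:pack}.
\end{proof}

\begin{lemma}[Decomposition]\label{lem:decomp}
$\E|\Sigma-\OPT|=O(\eps)\OPT$.
\end{lemma}

\begin{proof}
When discussing band $j$, we write $a=a_j$ and $b=a_{j+1}$. Let $\Gamma_j$ be the set of points within $\ell_\infty$-distance $4b$ of a box boundary, and put
\[
\partial_j=|T\cap\Gamma_j|+b\,n_a(X\cap\Gamma_j),\qquad
\mathrm{Err}=\sum_{j\le J}e(a_j)+\sum_{j<J}\partial_j .
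\]

We first bound $\E[\mathrm{Err}]$. The sets $\{a/2<\rho\le a\}$ are disjoint for different powers of two, and each power of two is one of the $a_j$ with probability at most $1/w$. With Lemma~\ref{lem:count}(ii), this gives $\E\sum_{j\le J}e(a_j)\le3\eps\OPT$. Now fix $i_0$, which determines $J$. A given point or $a$-cell meets $\Gamma_j$ with probability $O(b/M_j)=O(2^{-2w}/m)$. For $j<J$ we have $b\,n_a(X)\le10\cdot2^w\OPT$, so
\[
\E\,\partial_j=O(2^{-w}/m)\OPT=O(\eps/m)\OPT.
\]
Thus $\E[\mathrm{Err}]=O(\eps)\OPT$. It remains to show that $|\Sigma-\OPT|=O(\mathrm{Err})$ always holds.

\emph{Upper bound on $\Sigma$.} The closure of $T\cap\{\rho>a_J\}$ is feasible for $\psi_{a_J}$. For $j<J$ and a box $Q\in\mathcal Q_j$ with interior $Q^\circ$, let $F_Q$ be the closure of
\[
T\cap Q^\circ\cap\bigl(\{a<\rho\le b\}\cup\Gamma_j\bigr).
\]
If a point of $Q\setminus\Gamma_j$ has $\rho\le a$, then its nearest terminal lies in $Q$. Therefore $F_Q\cup Z_a(X\cap Q)$ contains $T_Q=T\cap Q^\circ\cap\{\rho\le b\}$.

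We count, over all boxes $Q$, the components of $F_Q\cup Z_a(X\cap Q)$ that meet $X\cap Q$. At most $n_a(X\cap\Gamma_j)$ of them contain a point of $X\cap Q\cap\Gamma_j$. Each of the others contains the component of $T_Q$ through some terminal outside $\Gamma_j$. That component of $T_Q$ falls in one of three cases:
\begin{itemize}[nosep]
\item it is a whole component of $T$;
\item it reaches $\rho=b$, and so has length at least $b/2$ in $\{b/2<\rho\le b\}$;
\item it approaches the boundary of $Q$, and so has length at least $4b$ in $\Gamma_j$.
\end{itemize}
The count is therefore $O((e(b)+\partial_j)/b)$. By \eqref{eq:greedy},
\[
\sum_Q\phi_{a,b}(X\cap Q)\le|T\cap\{a<\rho\le b\}|+O(e(b)+\partial_j).
\]
Summing over $j<J$ and adding $\psi_{a_J}$ gives $\Sigma\le\OPT+O(\mathrm{Err})$.

\emph{Lower bound on $\Sigma$.} We construct networks $N_0\subseteq\dots\subseteq N_J$ such that $N_j$ connects any two terminals that are connected in $Z_{a_j}(X)$. Since $a_0<1/8$, we can take $N_0=X$.

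Given $N_j$ and any network $F$, there is a way to stop using $Z_a(X)$. Apply Lemma~\ref{lem:prune} to $F$ and $Z_a(X)$. Add the pieces to $N_j$, and join each marked point to a terminal in its component by a segment of length at most $3a$. The result connects any two terminals that are connected in $F\cup Z_a(X)$. By Lemma~\ref{lem:count}(i), the added length is at most $|F|+12e(a)$.

For $j<J$, start with the union $F$ of optimal networks for $\phi_{a,b}(X\cap Q)$ over all $Q\in\mathcal Q_j$. Consider two terminals with intersecting $b$-blocks. If they are in the same box, they are connected in $F\cup Z_a(X)$. Otherwise both lie in $\Gamma_j$. The terminals in $\Gamma_j$ meet at most $n_a(X\cap\Gamma_j)$ components, so adding that many segments of length at most $6b$ to $F$ connects all such pairs. The procedure above now yields $N_{j+1}$, with
\[
|N_{j+1}|\le|N_j|+\sum_Q\phi_{a,b}(X\cap Q)+6\partial_j+12e(a).
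\]
Finally, apply the procedure to $N_J$ and an optimal network for $\psi_{a_J}$. This gives a feasible SFP solution of length at most $\Sigma+O(\mathrm{Err})$.
\end{proof}

\subsection{Solving a Single Subproblem}

After scaling so that $a=1$, every term of \eqref{eq:sigma} has the following form.

\begin{lemma}\label{lem:offline}
We are given $n$ unit cells in a square of side $W\ge2$, partitioned into classes. Let $Z$ be the union of their blocks. The least length of a network $F$ such that each class is connected in $F\cup Z$ can be $(1+\eps)$-approximated in time $f(\eps)\,n\polylog(nW)$.
\end{lemma}

\begin{proof}
We build a planar graph that contains a near-optimal solution, in the spirit of the banyans of Rao and Smith~\cite{RS98}. Let $\delta=\Theta(\eps)$ be a small enough power of two. For each level $0\le i\le\log_2W+O(1)$ and each closed $2^i$-cell meeting $Z$, take the concentric square of side $5\cdot2^i$. Draw all segments between points of the lattice $\delta2^i\mathbb Z^2$ in that square.

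There are $O(n\log W)$ such squares, with $O(\delta^{-4})$ segments each. Each square meets $O(1)$ squares of every level at or above its own. The arrangement of all segments is therefore a plane graph of size $O(\delta^{-8}n\log^2W)$, and a sweep computes it in near-linear time. Give length $0$ to the edges contained in $Z$, and Euclidean length to the others. Represent each input cell by one of its corners, and apply Fact~\ref{fact:ekm}. Every solution in this graph yields a feasible network of no greater length.

For the converse, apply Lemma~\ref{lem:prune} to an optimal network, and replace each piece by an optimal Steiner tree $C$ of its marked points. Allowing edges of length zero, we may assume that the marked points are the leaves and that all other vertices have degree $3$. Distinct components of $Z$ are at distance at least $1$. So if $C$ has $t$ leaves, then $|C|\ge t/2$, and $C$ has at most $4|C|$ edges.

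Let $d(z)$ be the distance from $z$ to $Z$. Then $\sum_zd(z)\le|C|$, where the sum is over the vertices of $C$. To see this, as in~\cite{BD97}, root $C$ at a leaf, and from each internal vertex go once to the left child and then always to the right child. These paths are edge-disjoint and end in $Z$.

Let $z^{(i)}$ be a point of $\delta2^i\mathbb Z^2$ nearest to $z$, and let $i(z)$ be the least $i\ge0$ with $2^i\ge d(z)$. For an edge $zz'$ of $C$, let $i\ge0$ be least with $2^i\ge d(z)+|zz'|$. Replace the edge by the path
\[
z^{(i(z))},\ z^{(i(z)+1)},\ \dots,\ z^{(i)},\ z'^{(i)},\ \dots,\ z'^{(i(z'))}.
\]
Each step joins two points of some lattice $\delta2^l\mathbb Z^2$ that lie within distance $2\cdot2^l$ of a common point of $Z$, so it is one of our segments. The path has length at most $|zz'|+O(\delta)(1+d(z)+|zz'|)$. Summing over the edges gives $(1+O(\delta))|C|$. Finally, for a leaf $z$ the point $z^{(0)}$ is in the same component of $Z$ as $z$, and all points of $\delta\mathbb Z^2$ in a component are connected at zero cost.
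\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\mu=M_j/a_j=2^{3w}m$ and $s=\lceil2^w\mu m/\eps\rceil^2$. Note that $s=2^{O(1/\eps)}L^4$.

\paragraph{Processing the stream.}
For every $j\le m$ we maintain the following sketches. In each of them, the key of a terminal is its $a_j$-cell.
\begin{enumerate}
\item Regard each terminal as an edge between its $a_j$-cell and its color, and let $\Pi$ be the map of Fact~\ref{fact:agm} for this bipartite multigraph. Store $\Pi\mathbf b_v$ explicitly for each of the $k$ colors $v$. Also keep a sketch from Lemma~\ref{lem:recover} with capacity $K$, in which the payload of a terminal is its contribution to $\Pi\mathbf b_v$ for its cell $v$.
\item Keep an estimator from Fact~\ref{fact:l0} for $n_{a_j}(X)$.
\item If $j<m$, then for each of the $O(L)$ rates $p=1,\frac12,\frac14,\dots$ down to $\Delta^{-2}$, select the boxes of $\mathcal Q_j$ pairwise independently with probability $p$, using a hash function. Keep a sketch from Lemma~\ref{lem:recover} with capacity $400ms$ for the terminals in selected boxes.
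\end{enumerate}
The space is $(K+s)\poly(L)=k\cdot2^{O(1/\eps)}\poly(L)$, and an update takes time $\poly(L)$.

\paragraph{Evaluating the top cost.}
With high probability, the sketches of the first kind reveal $J$, all nonempty $a_J$-cells, and the vectors $\Pi\mathbf b_v$ of these cells. Fact~\ref{fact:agm} then gives the components of the graph between cells and colors. Terminals in one cell are connected in $Z_{a_J}(X)$. Hence a network is feasible for $\psi_{a_J}$ exactly when, together with $Z_{a_J}(X)$, it connects the cells of each component. Lemma~\ref{lem:offline} gives a $(1+\eps)$-approximation $\widetilde\psi$.

\paragraph{Evaluating the bands.}
Fix $j<J$, and write $a=a_j$, $b=a_{j+1}$ and $n=n_a(X)$. Let $\widetilde\phi_Q$ be the value that Lemma~\ref{lem:offline} returns for $\phi_{a,b}(X\cap Q)$. By \eqref{eq:greedy}, $\widetilde\phi_Q\le12b\,n_a(X\cap Q)$. Thus $\max_Q\widetilde\phi_Q\le12b\mu^2$ and $\sum_Q\widetilde\phi_Q\le12bn$.

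Using the estimate of $n$, choose a rate $p$ with $pn\le4s$ such that either $p=1$ or $p\ge s/(2n)$. The selected boxes contain $pn\le4s$ nonempty cells in expectation. By Markov's inequality, the capacity is exceeded with probability at most $1/(100m)$. Otherwise, with high probability, we recover these cells and compute
\[
E_j=\frac1p\sum_{Q\text{ selected}}\widetilde\phi_Q .
\]
Viewed as a random variable that is defined whether or not recovery succeeds, $E_j$ has mean $\sum_Q\widetilde\phi_Q$. Pairwise independence gives
\[
\operatorname{Var}E_j\le\frac{1-p}{p}\sum_Q\widetilde\phi_Q^{\,2}\le\frac{2n}{s}\cdot12b\mu^2\cdot12bn .
\]
Its standard deviation is thus $O(bn\mu/\sqrt s)=O(\eps an/m)$, which is $O(\eps/m)\OPT$ by Lemma~\ref{lem:count}(ii).

\paragraph{Error and query time.}
The algorithm returns $\widetilde\psi+\sum_{j<J}E_j$. This differs from $\Sigma$ by at most $\eps\Sigma$ plus the sampling errors, whose expected total is $O(\eps)\OPT$. By Lemma~\ref{lem:decomp} and Markov's inequality, the error is $O(\eps)\OPT$ with probability at least $9/10$. The sketches fail with total probability below $1/10$. Lemma~\ref{lem:offline} is applied to $K+O(m^2s)$ cells altogether, always with $\log W=O(L)$, so the query time is $f(\eps)\,k\poly(L)$ for a suitable $f$. \qed

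\section{Lower Bound: $2^{\widetilde\Omega(1/\eps)}$ Space is Necessary}

This section proves Theorem~\ref{thm:lower}, with notation independent of the previous section. Fix an integer $h\ge1$, and let $q=4^h$ and $H=qh$. We define a communication problem and reduce it in three steps: to planar independent set, to connecting a family of curves, and to Steiner tree.

\subsection{A Communication Problem on a Tree}

Take the complete $4$-ary tree of depth $H$. Call a node a \emph{checkpoint} if its depth is divisible by $h$. Each non-leaf checkpoint has $q$ descendants $u'$ exactly $h$ levels below it, and we index them by distinct elements $\xi(u')\in\mathbb F_q$. A \emph{labeling} assigns a pair $(\sigma_u,\tau_u)\in\mathbb F_q^2$ to every node $u$. The \emph{edge constraint} between $u$ and its child $u'$ is
\[
\begin{cases}
\sigma_{u'}=\xi(u')\,\sigma_u+\tau_u&\text{if $u'$ is a checkpoint,}\\
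(\sigma_{u'},\tau_{u'})=(\sigma_u,\tau_u)&\text{otherwise.}
\end{cases}
\]

To \emph{share a secret} $\theta\in\{0,1\}$, set $\sigma=\theta$ at the root, choose $\tau_u$ uniformly and independently at all checkpoints, and fill in the rest by the edge constraints. This is Shamir's scheme with threshold two, composed $q$ times. Write the values $\sigma_u$ at the leaves in binary, and call the resulting string $z\in\{0,1\}^n$, where $n=2h4^H$. Let $\mu_\theta$ be its distribution.

Alice receives a uniform $x\in\{0,1\}^{[n]\times\{0,1\}}$. Bob receives a uniform $y\in\{0,1\}^n$ and the string $y'$ with $y'_i=z_i\oplus x_{i,y_i}$, where $z\sim\mu_\theta$. Their goal is to determine $\theta$.

\begin{lemma}\label{lem:cc}
A protocol that is correct with probability at least $2/3$ for each value of $\theta$ communicates $\Omega(2^q)$ bits.
\end{lemma}

\begin{proof}
Let $u$ be a checkpoint $ih$ levels above the leaves. We claim that, conditioned on $\sigma_u$, the distribution of any fewer than $2^i$ leaf values below $u$ does not depend on $\sigma_u$. For $i=0$ this is vacuous. For $i>0$, at most one of the next $q$ checkpoints has $2^{i-1}$ or more of these leaves below it, and its value $\sigma$ is uniform. Given the values $\sigma$ of the $q$ checkpoints, their subtrees are independent, and induction applies to all the other subtrees. This proves the claim. With $r=2^q$, it follows that $\E_{\mu_0}\chi_S=\E_{\mu_1}\chi_S$ for every parity character $\chi_S$ with $|S|<r$.

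The rest is the pattern matrix argument of~\cite{Sherstov11}. Consider a rectangle with indicator $f(x)g_y(y')$, and let $S_y=\{(i,y_i):i\in S\}$. Expanding $g_y$ in the Fourier basis shows that the probability of the rectangle under secret $\theta$ is
\[
\E_y\sum_{S\subseteq[n]}\widehat{g_y}(S)\,\widehat f(S_y)\,\E_{\mu_\theta}\chi_S .
\]
By Cauchy--Schwarz and Parseval, the probabilities under the two secrets differ by at most
\[
2\Bigl(\E_y\sum_{|S|\ge r}\widehat f(S_y)^2\Bigr)^{1/2}\le2\cdot2^{-r/2},
\]
since a fixed set of size $j$ occurs as some $S_y$ with probability at most $2^{-j}$. Once its coins are fixed, a $c$-bit protocol has at most $2^c$ accepting rectangles. Hence $2^{c+1-r/2}\ge1/3$.
\end{proof}

Given $z$, add two further kinds of constraints: $\sigma=0$ at the root, and at each leaf, $\sigma_u$ equals the corresponding part of $z$. If $\theta=0$, the labeling that generated $z$ satisfies all constraints.

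\begin{lemma}\label{lem:sound}
If $\theta=1$, then for every labeling, a uniformly random root-to-leaf path contains a violated constraint with probability at least $1/4$.
\end{lemma}

\begin{proof}
Let $(\sigma^*,\tau^*)$ be the labeling that generated $z$. Assume the root constraint holds, so $\sigma\ne\sigma^*$ at the root. Let $u$ be a checkpoint on the path with $\sigma_u\ne\sigma^*_u$, and let $u'$ be the next checkpoint. Unless an edge constraint between them is violated,
\[
\sigma_{u'}-\sigma^*_{u'}=\xi(u')(\sigma_u-\sigma^*_u)+(\tau_u-\tau^*_u).
\]
The right side vanishes for only one of the $q$ choices of $u'$. So with probability at least $(1-1/q)^q\ge1/4$, either an edge constraint on the path is violated, or $\sigma\ne\sigma^*$ at the leaf. In the second case the leaf constraint is violated.
\end{proof}

\subsection{From Labelings to Planar Independent Sets}

Assign to each node $u$ of depth $\ell$ a closed square $S_u$ of side $4^{-\ell}$. The root gets $[0,1]^2$. In coordinates that identify $S_u$ with $[0,1]^2$, its children get the four squares $I\times I'$ with $I,I'\in\{[\frac18,\frac38],[\frac58,\frac78]\}$. The \emph{region} $R_u$ is $S_u$ minus the squares of its children. It carries a grid of spacing $\lambda_\ell=4^{-\ell}/P$, where $P$ is a multiple of $8$ chosen below. We write $\alpha(G)$ for the maximum weight of an independent set in $G$.

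\begin{lemma}\label{lem:graph}
There are $P=\poly(h)$, a number $\alpha_0$, and a graph $G_0$ of maximum degree $3$ drawn without crossings, all independent of the players' inputs, and there are vertex weights, such that the following hold.
\begin{enumerate}[nosep,label=(\alph*)]
\item In each region, vertices are grid points and edges follow grid lines. The drawing meets the boundary of $S_u$ only at \emph{ports}. These are grid points of the parent of $u$ at which an edge crosses the boundary perpendicularly. Each edge has at most one port, and the part of the drawing in $S_u$ is connected.
\item Vertices in a region of depth $\ell$ have weight $4^{-\ell}$, with one exception. Each input bit of a player has two \emph{input vertices} in a leaf region. One has weight $4^{-H}$ and the other has weight $0$, and the bit decides which is which.
\item If $\theta=0$ then $\alpha(G_0)=\alpha_0$. If $\theta=1$ then $\alpha(G_0)\le\alpha_0-1/4$.
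\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A formula.} Each node $u$ owns Boolean variables for its own label and for copies of its children's labels. A leaf also owns variables for the bits $x_{i,0},x_{i,1},y_i,y'_i$ that determine its part of $z$. A circuit of size $\poly(h)$ checks, on these variables, the edge constraints to the children and any root or leaf constraint at $u$.

With auxiliary variables, also owned by $u$, express this check as a CNF formula with at most three literals per clause. Tie each copy $\zeta'$ to the corresponding variable $\zeta$ of the child by the clauses $(\zeta\vee\neg\zeta')$ and $(\neg\zeta\vee\zeta')$, owned by $u$. For each input variable $\zeta$, add both unit clauses $(\zeta)$ and $(\neg\zeta)$. The one that agrees with the input is \emph{active}, and the other is not. All remaining clauses are active. By adding clauses that a fresh variable can satisfy, we make the incidence graph of each node connected. By the usual cycle of implications between copies of a variable, we make each variable occur at most four times.

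\emph{A drawing.} Draw the part of the incidence graph owned by $u$ on a grid of size $\poly(h)$ in $R_u$, allowing edges to cross. Place the label variables next to the boundary of $S_u$, with the parent's tying clauses and copies just outside it, so that the edges of these clauses have no crossings.

Lichtenstein~\cite{Lichtenstein82} gives a fixed planar 3-CNF formula with variables $a_1,b_1,a_2,b_2$ in this order on its outer face, such that an assignment to them extends to a satisfying one exactly when $a_1=a_2$ and $b_1=b_2$. Replace each crossing in $R_u$ by this formula, owned by $u$, and pass the values along the two crossing edges through equality clauses.

\emph{A graph.} Replace a variable with $d$ occurrences by a cycle of length $\max(4,2d)$ whose vertices alternate between ``true'' and ``false''. Divide the cycle into consecutive pairs, and assign these to the occurrences in their planar order. Replace each clause by a clique on its literals. Join each literal to the vertex of its pair that falsifies it.

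The resulting graph $G_0$ is planar and has maximum degree $3$. Every replacement made after the initial drawing inserted a plane graph of bounded size at one location, so refining all grids by a constant factor gives (a). The input vertices are the vertices of the unit clauses on input variables. Giving weight $0$ to the inactive ones yields (b).

\emph{The gap.} The pairs and the clause cliques partition the vertices into \emph{groups}. Each group is a clique whose vertices have equal weight, which we call the weight of the group. Let $\alpha_0$ be the total weight of all groups. The weight of an independent set is $\alpha_0$ minus the weight of the groups it misses. If $\theta=0$, an assignment satisfying all active clauses gives an independent set that misses only groups of weight $0$.

Let $\theta=1$, and fix an independent set. Call $u$ \emph{intact} if no group of positive weight owned by $u$ is missed. At an intact node, the set alternates around every variable cycle, which gives values to the variables. These values satisfy every active clause whose variables and clique are all owned by intact nodes. Label the other nodes arbitrarily. Every constraint that involves only intact nodes then holds. By Lemma~\ref{lem:sound}, a random path visits a node that is not intact with probability at least $1/4$. Since a node of depth $\ell$ is visited with probability $4^{-\ell}$, the missed groups have total weight at least $1/4$.
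\end{proof}

\paragraph{Subdividing the edges.}
Place a vertex at every grid point used by the drawing, and cut every used grid step into $40$ equal parts. Where necessary, cut one step of an edge into $41$ parts, so that each edge $e$ of $G_0$ receives an even number $2t_e$ of new vertices. Give these the weight $\pi_e=4^{-\ell}$, where $\ell$ is the larger depth of the regions containing the ends of $e$.

This increases $\alpha$ by exactly $\sum_et_e\pi_e$. Indeed, if at most one end of $e$ is chosen, then $t_e$ new vertices can be added. If both ends are chosen, at most $t_e-1$ can be added, and discarding the lighter end loses at most $\pi_e$.

Let $b_\ell=10^{-6}\lambda_\ell$, and multiply all weights by $b_0/80$. Call the resulting graph $G$, and its weights $w_v$. For some $\alpha_1$ independent of the inputs,
\begin{equation}\label{eq:gap}
\alpha(G)=\alpha_1\ \text{ if }\theta=0,\qquad
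\alpha(G)\le\alpha_1-\gamma\ \text{ if }\theta=1,\qquad\text{where }\gamma=b_0/320 .
\end{equation}

Give each vertex $v$ in a region of depth $\ell$ the \emph{scale} $\beta_v=b_\ell$, except on the last grid step before a port of a child. On that step, let the scale fall from $b_\ell$ to $b_{\ell+1}$ by a factor $4^{1/20}$ at each of the middle $20$ edges. Let $\beta^-_v$ be the least scale among $v$ and its neighbors. Call $v$ a \emph{junction} if two of its edges are perpendicular. By construction:
\begin{itemize}[nosep]
\item $\beta_v^-\ge0.9\beta_v$ and $w_v\le\beta_v/20$;
\item each vertex has at most one neighbor of smaller scale;
\item junctions are at least $40$ edges apart, and the scale is constant within $5$ edges of a junction.
\end{itemize}

\subsection{From Independent Sets to Connecting Curves}

Define $s_v$ by
\begin{equation}\label{eq:side}
(1+\sqrt3)\,s_v=2\beta_v+\beta_v^--w_v,\qquad\text{so that}\qquad1.043\beta_v\le s_v\le1.1\beta_v .
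\end{equation}
The \emph{gadget} of $v$ is built from two axis-parallel squares centered at $v$: a \emph{frame} of side $2000\beta_v$, and an inner square of side $s_v$ whose corners are called \emph{tips}. Draw the boundary of the frame, leaving a \emph{gap} of length $\beta_v$ in the middle of each side. Draw a diagonal segment from each corner of the frame to the nearest tip. The gadget thus consists of four disjoint arrows.

For each edge $vv'$ of $G$, join the two corners of the frame of $v$ that face $v'$ to the two facing corners of the frame of $v'$ by disjoint segments. See Figure~\ref{fig:gadget}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \x in {0,5}{\foreach \p in {-1,1}{\foreach \q in {-1,1}{
\draw[thick] ({\x+0.25*\p},{0.25*\q})--({\x+\p},\q);
\draw[thick] ({\x+0.22*\p},\q)--({\x+\p},\q)--({\x+\p},{0.22*\q});}}}
\draw[thick] (1,1)--(4,1) (1,-1)--(4,-1);
\node at (0,0) {$v$};\node at (5,0) {$v'$};
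\end{tikzpicture}
\caption{Gadgets of two adjacent vertices, not to scale. They have two curves in common.}
\label{fig:gadget}
\end{figure}

Let $\N$ be the resulting network, and call its components \emph{curves}. A curve meets either one gadget, or the gadgets of two adjacent vertices, or those of a junction and two perpendicular neighbors. It contains one arrow of each gadget it meets. Let $A_v$ be the set of four curves meeting the gadget of $v$.

Let $B$ be the connected multigraph on the curves that has, for each gap, an edge whose weight is the length of the gap. Let $\kappa$ be the least length of a network $F$ such that $F\cup\N$ is connected. Our goal is the following identity.

\begin{lemma}\label{lem:kappa}
$\kappa=\MST(B)-\alpha(G)$.
\end{lemma}

Let $B_t$ consist of the edges of $B$ of weight at most $t$. For a family $\mathcal A$ of sets of curves, let $r_t(\mathcal A)$ be the decrease in the number of components of $B_t$ when each set of $\mathcal A$ is merged into one vertex. Put
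\[
\gain(\mathcal A)=\int_0^\infty r_t(\mathcal A)\,dt .
\]
By Kruskal's algorithm, $\gain(\mathcal A)$ is the decrease in the MST weight caused by these merges. Each $r_t$ is a rank function in a graphic matroid, so $\gain$ is monotone and submodular, and in particular subadditive. We write $\gain(A)$ for $\gain(\{A\})$, and likewise for $r_t$.

\begin{lemma}\label{lem:gain}
\begin{enumerate}[nosep,label=(\roman*)]
\item $\gain(A_v)=(1+\sqrt3)s_v+w_v$.
\item If $I$ is independent, then $\gain(\{A_v:v\in I\})=\sum_{v\in I}\gain(A_v)$.
\item Adding $A_v$ to a family that contains $A_{v'}$ for a neighbor $v'$ of $v$ increases the gain by less than $(1+\sqrt3)s_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t<\beta_v^-$, the four curves of $A_v$ are isolated in $B_t$, so $r_t(A_v)=3$. For $\beta^-_v\le t<\beta_v$, the two curves shared with the neighbor of smaller scale are adjacent in $B_t$ and the other two are isolated, so $r_t(A_v)=2$. For $t\ge\beta_v$ we have $r_t(A_v)=0$. Integrate and use \eqref{eq:side}.

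(ii) Fix $t$. If $v\in I$ is not adjacent to a junction, then $A_v$ is disjoint from the other sets of the family. The isolated curves found in (i) then show that $A_v$ contributes $r_t(A_v)$ regardless of the other merges.

It remains to consider the at most three members of $I$ adjacent to a given junction. They have the same scale, so either all of them have $r_t=0$ or all of their curves are isolated in $B_t$. Their sets intersect only one another. Perpendicular neighbors share one curve and opposite neighbors share none, so the intersections form no cycle. Their contributions therefore add up.

(iii) Two curves of $A_v$ are already merged. So $r_t$ increases by at most $2$ for $t<\beta_v$, and does not increase for $t\ge\beta_v$. Finally, $2\beta_v<(1+\sqrt3)s_v$.
\end{proof}

We use the classical values of the optimal Steiner tree for the corners of a unit square~\cite{GP68}: it has length $1+\sqrt3$ for all four corners, and $\sqrt{2+\sqrt3}>1.93$ for three of them.

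\begin{lemma}\label{lem:local}
Let $C$ be a connected network with one marked point on each curve of a set $A$, where $|A|\ge2$. Then either $|C|\ge\gain(A)$, or $A=A_v$ for some $v$ and $|C|\ge(1+\sqrt3)s_v$.
\end{lemma}

\begin{proof}
The five \emph{cores} of $v$ are the disks of radius $100\beta_v$ around $v$ and around the midpoints of its gaps. Assign each point of a gadget to its vertex, and each point of a segment along an edge to the nearer end of that edge.

Let $x,x'$ lie on distinct curves and not in a common core. Let $S_u$ be the smallest square containing both assigned vertices, and let $\ell$ be its depth. We claim that
\begin{equation}\label{eq:sep}
|xx'|\ge10b_\ell .
\end{equation}
If the two vertices are in the squares of different children of $u$, this is clear, as these squares are $4^{-\ell}/4$ apart. Otherwise one of the vertices is in $R_u$. Near it, all scales of vertices in $S_u$ are between $b_\ell/4$ and $b_\ell$. Non-incident edges of $G$ there are at least $\lambda_{\ell+1}/41>6000b_\ell$ apart, while the frames have side at most $2000b_\ell$. So two segments of distinct curves are more than $100b_\ell$ apart, unless they are two diagonals of one gadget or the two sides of one gap. In those cases they lie on perpendicular or opposite rays from the center of a core. One of $x,x'$ is outside that core, so $|xx'|$ is at least its radius, which is at least $25b_\ell$. This proves \eqref{eq:sep}.

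Moreover, the part of $G$ in $S_u$ is connected and has all scales at most $b_\ell$. Hence all curves meeting its gadgets are connected in $B_{b_\ell}$, and any pair of them has gain at most $b_\ell$.

Now put the marked points of each core into one cluster, and let every other marked point be a cluster by itself. A cluster has at most four points. Suppose there are at least two clusters. Doubling $C$ and shortcutting gives a cyclic order $x_1,x_2,\dots$ of cluster representatives with $\sum_i|x_ix_{i+1}|\le2|C|$. Let $\ell_i$ be the depth in \eqref{eq:sep} for $x_i$ and $x_{i+1}$. At most four pairs of curves, each of gain at most $b_{\ell_i}$, connect the $i$-th cluster internally and to the next cluster. By subadditivity,
\[
\gain(A)\le\sum_i4b_{\ell_i}\le0.8\,|C| .
\]

Otherwise all marked points lie in one core of a vertex $v$, and $\gain(A)\le(|A|-1)\beta_v$. If it is the core of a gap, then $|A|=2$ and $|C|\ge\beta_v$. If it is the central core, map $C$ to the inner square by nearest-point projection. This does not increase length, and it sends every marked point to a tip. For $|A|=2$ we get $|C|\ge s_v>\beta_v$. For $|A|=3$ we get $|C|\ge1.93s_v>2\beta_v$. For $|A|=4$ we get $A=A_v$ and $|C|\ge(1+\sqrt3)s_v$.
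\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
Given an independent set $I$, connect the four tips of each $v\in I$ by an optimal Steiner tree, and complete the network by bridging gaps as cheaply as possible. By Lemma~\ref{lem:gain}(i) and (ii), the length is $\MST(B)-\sum_{v\in I}w_v$.

Conversely, apply Lemma~\ref{lem:prune} to an optimal network and $Z=\N$. The sets of curves marked by the pieces form a connected hypergraph, so their joint gain is $\MST(B)$. Let $U$ be the set of vertices $v$ for which some piece satisfies the second alternative of Lemma~\ref{lem:local}, and let $I$ be a maximal independent subset of $U$. Add the sets $A_v$ with $v\in I$ first, then those with $v\in U\setminus I$, and then the sets of the remaining pieces. Lemmas~\ref{lem:gain} and~\ref{lem:local} give
\[
\MST(B)\le\sum_{v\in I}w_v+\sum_{v\in U}(1+\sqrt3)s_v+\sum_{\text{other pieces }C}|C|\le\alpha(G)+\kappa.\qedhere
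\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The graph $B$ does not depend on the inputs. Neither does $|\N|$: the length of a gadget is affine in $w_v$ with a fixed slope, and the two input vertices of each bit have a fixed total weight. Each of the $4^\ell$ regions of depth $\ell$ contributes $O(P4^{-\ell})$ to $|\N|+\MST(B)$. Therefore
\[
\Lambda:=|\N|+\MST(B)\le q\poly(h),\qquad\text{while}\qquad\gamma=1/\poly(h).
\]
The network $\N$ has $m=2^{O(H)}$ segments. Each has length at least $2^{-O(H)}$, and disjoint segments are at distance at least $2^{-O(H)}$. Segments meet only at endpoints, at angles of at least $40^\circ$.

\paragraph{Replacing curves by terminals.}
Let $\delta=2^{-c_0H}$ for a large integer constant $c_0$. Place terminals evenly along each segment, including its endpoints, with spacing between $\delta^2/2$ and $\delta^2$. Let $T$ be an optimal Steiner tree of these terminals. Clearly $|T|\le|\N|+\kappa\le\Lambda$. We show that the first inequality is almost tight.

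Let $\N^\delta$ be the closed $\delta$-neighborhood of $\N$, in which distinct curves remain separate. Apply Lemma~\ref{lem:prune} to $T$ and $\N^\delta$, and extend each marked point to its curve. This gives
\[
|T\setminus\N^\delta|\ge\kappa-2m\delta .
\]

For a segment $e$ of $\N$, remove length $10\delta$ from both ends, and let $D_e\subseteq\N^\delta$ be the rectangle of width $2\delta$ centered on the rest. These rectangles are disjoint. Consider the terminals of $e$ at distance at least $11\delta$ from its ends. Every component of $T\cap D_e$ containing such a terminal reaches the boundary of $D_e$, so there are at most $|T\cap D_e|/\delta$ such components. Their projections to $e$ are intervals that cover these terminals. Each uncovered stretch between two of the intervals has length at most $\delta^2$. Hence
\[
|T\cap D_e|\ge|e|-22\delta-2\delta^2-\delta\,|T\cap D_e| .
\]
Summing over $e$ and adding the length outside $\N^\delta$ gives $|T|\ge|\N|+\kappa-O(\delta(m+\Lambda))$.

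Round the $O(\Lambda/\delta^2)$ terminals to a grid of spacing $\delta^4$. This changes the optimum by $O(\delta^2\Lambda)$. For $c_0$ large, Lemma~\ref{lem:kappa} shows that the optimum of the rounded instance is within $\gamma/10$ of $\Lambda-\alpha(G)$. By \eqref{eq:gap}, the optimum is at most $\Lambda-\alpha_1+\gamma/10$ if $\theta=0$, and at least $\Lambda-\alpha_1+9\gamma/10$ if $\theta=1$.

After scaling, the instance lies in $[\Delta_0]^2$ with $\Delta_0=2^{O(qh)}$. So there is a constant $c_1$ such that, whenever
\begin{equation}\label{eq:eps}
1/\eps\ge c_1\,q\,h^{c_1},
\end{equation}
we have $\Delta_0\le2^{1/\eps}$, and a $(1+\eps)$-approximation of the optimum determines $\theta$.

\paragraph{The reduction.}
The only terminals that depend on the inputs are those on the diagonals of input vertices, and each such diagonal depends on one bit of one player. Alice inserts the terminals that depend on $x$, together with all fixed terminals. Bob inserts those that depend on $(y,y')$. A $p$-pass algorithm with $S$ bits of space thus gives a protocol with $O(pS)$ bits of communication. By Lemma~\ref{lem:cc}, $S=\Omega(2^q/p)$. Taking the largest $h$ that satisfies \eqref{eq:eps} gives $q\ge1/(\eps\log^c(1/\eps))$ for a constant $c$. \qed

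\section{Conclusions and Future Directions}

For fixed $\eps$, Theorem~\ref{thm:upper} and the $\Omega(k)$ bound of~\cite{CJKV} determine the space complexity of $(1+\eps)$-approximating SFP up to $\polylog(k\Delta)$ factors. For Steiner tree with $\log\Delta=\poly(1/\eps)$ and $\Delta\ge2^{1/\eps}$, our two theorems show that the space complexity is $2^{\widetilde\Theta(1/\eps)}$.

Two gaps remain. The exponents in the two theorems differ by a factor $\polylog(1/\eps)$, which comes from the field arithmetic and its planar layout. Also, our upper bound is a product of the terms in $k$ and $\eps$, whereas the lower bounds give only their sum. The second gap is small: for every $0<\eta\le1$ we have $k\cdot2^{O(1/\eps)}\le k^{1+\eta}+2^{O(1/(\eta\eps))}$. We do not know whether space $k\poly(\eps^{-1}L)+2^{O(1/\eps)}\poly(L)$ can be achieved.

Finally, the corresponding question for the traveling salesman problem, also raised in~\cite{CJKV}, is not resolved here. Our decomposition lets each band use the connections of lower bands for free. A tour must also satisfy parity constraints, and we do not know how to separate those by scale.

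\begin{thebibliography}{99}\small
\bibitem{AGM12} K.~J. Ahn, S.~Guha, A.~McGregor. Analyzing graph structure via linear measurements. \emph{SODA}, 2012.
\bibitem{Arora98} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45(5), 1998.
\bibitem{Baker94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41(1), 1994.
\bibitem{BG21} Y.~Bartal, L.-A. Gottlieb. Near-linear time approximation schemes for Steiner tree and forest in low-dimensional spaces. \emph{STOC}, 2021. arXiv:1904.03611.
\bibitem{BH12} M.~Bateni, M.~Hajiaghayi. Euclidean prize-collecting Steiner forest. \emph{Algorithmica} 62, 2012.
\bibitem{BD97} A.~Borchers, D.-Z. Du. The $k$-Steiner ratio in graphs. \emph{SIAM J. Comput.} 26(3), 1997.
\bibitem{BKM15} G.~Borradaile, P.~N. Klein, C.~Mathieu. A polynomial-time approximation scheme for Euclidean Steiner forest. \emph{ACM Trans. Algorithms} 11(3), 2015.
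\bibitem{CGJWX} T-H.~H. Chan, G.~Goranci, S.~H.-C. Jiang, B.~Wang, Q.~Xue. Fully dynamic algorithms for Euclidean Steiner tree. arXiv:2311.18365.
\bibitem{CRT05} B.~Chazelle, R.~Rubinfeld, L.~Trevisan. Approximating the minimum spanning tree weight in sublinear time. \emph{SIAM J. Comput.} 34(6), 2005.
\bibitem{CCJLW23} X.~Chen, V.~Cohen-Addad, R.~Jayaram, A.~Levi, E.~Waingarten. Streaming Euclidean MST to a constant factor. \emph{STOC}, 2023. arXiv:2212.06546.
\bibitem{CJKV} A.~Czumaj, S.~H.-C. Jiang, R.~Krauthgamer, P.~Vesel\'y. Streaming algorithms for geometric Steiner forest. \emph{ICALP}, 2022. arXiv:2011.04324.
\bibitem{EKM12} D.~Eisenstat, P.~Klein, C.~Mathieu. An efficient polynomial-time approximation scheme for Steiner forest in planar graphs. \emph{SODA}, 2012. arXiv:1110.1320.
\bibitem{FIS08} G.~Frahling, P.~Indyk, C.~Sohler. Sampling in dynamic data streams and applications. \emph{Int. J. Comput. Geom. Appl.} 18, 2008.
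\bibitem{Ganguly07} S.~Ganguly. Counting distinct items over update streams. \emph{Theoret. Comput. Sci.} 378(3), 2007.
\bibitem{GGJ77} M.~R. Garey, R.~L. Graham, D.~S. Johnson. The complexity of computing Steiner minimal trees. \emph{SIAM J. Appl. Math.} 32(4), 1977.
\bibitem{GJS76} M.~R. Garey, D.~S. Johnson, L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1(3), 1976.
\bibitem{GP68} E.~N. Gilbert, H.~O. Pollak. Steiner minimal trees. \emph{SIAM J. Appl. Math.} 16(1), 1968.
\bibitem{HM85} D.~S. Hochbaum, W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM} 32(1), 1985.
\bibitem{Indyk04} P.~Indyk. Algorithms for dynamic geometric problems over data streams. \emph{STOC}, 2004.
\bibitem{KNW10} D.~M. Kane, J.~Nelson, D.~P. Woodruff. An optimal algorithm for the distinct elements problem. \emph{PODS}, 2010.
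\bibitem{Ke26} Y.~Ke, T.~Huang, Y.~Shu, D.~He, J.~Gai, L.~Wang. Towards solving the Gilbert--Pollak conjecture via large language models. arXiv:2601.22365.
\bibitem{Lichtenstein82} D.~Lichtenstein. Planar formulae and their uses. \emph{SIAM J. Comput.} 11(2), 1982.
\bibitem{Mitchell99} J.~S.~B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions. \emph{SIAM J. Comput.} 28(4), 1999.
\bibitem{PSW26} A.~Padaki, K.~Singal, E.~Waingarten. A near-optimal space lower bound for Euclidean diameter estimation in dynamic streams. arXiv:2609.19089.
\bibitem{RS98} S.~B. Rao, W.~D. Smith. Approximating geometrical graphs via ``spanners'' and ``banyans''. \emph{STOC}, 1998.
\bibitem{Shamir79} A.~Shamir. How to share a secret. \emph{Commun. ACM} 22(11), 1979.
\bibitem{Sherstov11} A.~A. Sherstov. The pattern matrix method. \emph{SIAM J. Comput.} 40(6), 2011.
\end{thebibliography}

\appendix
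\section{Technical Lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
The set $F\setminus Z$ is a finite union of intervals, so it has finitely many components. Form a bipartite graph in which a component of $F\setminus Z$ is adjacent to each component of $Z$ that its closure meets. Connectivity in this graph agrees with connectivity in $F\cup Z$. Take a spanning forest, and delete the components of $F\setminus Z$ that have degree at most $1$ in it. The pieces are the closures of those that remain. For each remaining edge, mark one point of contact. If there are $p$ pieces and $t$ marked points, then $2p\le t\le p+c$, so $t\le2c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recover}]
Identify keys with positive integers, and let $x_i\ge0$ be the number of items with key $i$. Keep the total number of items, and $O(L)$ independent hash tables with $4K$ buckets each, using pairwise independent hash functions. A bucket stores the sum of its payloads and the three sums
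\[
m_0=\sum_ix_i,\qquad m_1=\sum_ii\,x_i,\qquad m_2=\sum_ii^2x_i
\]
over its keys. By the equality case of Cauchy--Schwarz, a bucket holds exactly one key if and only if $m_0>0$ and $m_0m_2=m_1^2$; this test is due to Ganguly~\cite{Ganguly07}. In that case the key is $m_1/m_0$, and its multiplicity and total payload can be read off.

Collect the distinct keys found in this way. Return them if their multiplicities add up to the total number of items, and fail otherwise. A returned list is always correct. If at most $K$ keys are present, each is alone in its bucket with probability at least $3/4$ in each table, so all of them are found with high probability.
\end{proof}

\end{document}
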